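\documentclass[prb,aps,12pt,nofootinbib]{revtex4}
\usepackage{amssymb}
\newcommand{\be}{\begin{eqnarray}}
\newcommand{\ee}{\end{eqnarray}}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title{Nonperturbative Bounds in the Theory of Statistical Particle Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{Abstract}

We prove bounds on the exact density-density cumulant for Smoluchowski dynamics, with no expansion in the potential or the density. In two dimensions, at every fugacity and temperature, the cumulant summed over a shell of wavenumbers decays at least as a power of time, with an exponent fixed by static elastic moduli. There is therefore no ergodic-nonergodic transition in the plane. In any dimension $d\geq 2$ the structural relaxation time is at most a constant times the power $d/2$ of the shear viscosity, and a nonergodic state must have a viscosity which diverges as $k^{-2}$ at small wavenumber.

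\newpage

\section{Introduction}

We give here bounds on the decay of density fluctuations of interacting Brownian particles which hold at any fugacity and temperature. In two dimensions they rule out an ergodic-nonergodic (ENE) transition.

The setting is Mazenko's theory of statistical particle dynamics\cite{FT}. Its central result is the exact self-consistent equation
\be
G_{i}=\tilde{T}r\,\phi_{i}\,e^{H\cdot\phi+W[H+F]-W[H]}
\label{eq:FT}
\ee
for the generator $W$ of the density and response cumulants. A principal aim of the theory is to decide whether the cumulant $G_{\rho\rho}(q,t)$ can have a nonzero limit at long times. So far this has been studied by expanding in the pair potential. At second order one finds a kinetic equation of mode coupling type. For hard spheres it has an ENE transition at packing fraction $0.76$ or $0.60$, depending on the effective potential used\cite{SDENE}. The associated two-step relaxation and the Newtonian analogue have also been worked out\cite{LATER}. Conventional mode coupling theory gives a transition in two dimensions as well\cite{Bayer}. Another expansion scheme gives no transition, but leaves open that a resummation could restore it\cite{Jacquin}. Since the question concerns infinite times at strong coupling, no finite order can settle it.

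What can be said without expanding?

A frozen density pattern breaks translational symmetry. Replica theories conclude that it brings with it rigidity and Goldstone modes\cite{SF}, and that in two dimensions these modes destroy localization\cite{MGZ}. Long-wavelength fluctuations of this kind are seen in simulations and experiments on planar glass formers\cite{MWEXP}. The theoretical arguments rest on mean-field or elastic approximations. On the rigorous side, planar Gibbs states are translationally invariant\cite{MW}, and the dynamics is ergodic in extremal Gibbs states\cite{AKR}. Together these facts point to the absence of a frozen pattern in the plane, but they contain no time scale. Other rigorous work treats hydrodynamic wavenumbers at low density\cite{Spohn}, treats a tagged particle\cite{Osada}, or bounds relaxation times by a static length which may itself be infinite\cite{MS}.

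We obtain two results for $\bar{G}(t)$, the exact $G_{\rho\rho}(q,t)$ summed over a shell $q_{1}\leq|q|\leq q_{2}$. In two dimensions, for every $\epsilon>0$,
\be
\bar{G}(t)\leq C\,t^{-\min\{\alpha(q_{1}),1\}+\epsilon},\qquad
\alpha(q)=\frac{k_{B}Tq^{2}}{8\pi}\left(\frac{1}{\mu_{T}}+\frac{1}{\mu_{L}}\right),
\label{eq:alpha}
\ee
where $\mu_{T}$ and $\mu_{L}$ are static moduli which are always finite. Nothing is assumed about the phase or about the decay of static correlations. In any dimension $d\geq2$,
\be
\bar{G}(t)\leq C\left(\xi^{d}/t\right)^{2/(d+2)}\ln^{2}(t/\xi^{d}),
\ee
where $\xi^{2}$ is proportional to the shear viscosity. The precise statements are Results 1 and 2 below. We know of no earlier proof of a decay rate for $G_{\rho\rho}$ that holds at arbitrary fugacity and temperature.

Several of our tools are borrowed. The use of an imaginary symmetry transformation to obtain a power law is due to McBryan and Spencer\cite{MBS}, who treated static spin correlations. Sum rules from local displacements have been developed by Schmidt and coworkers\cite{GAUGE}. The passage from a static inequality to decay in time is that of Nash and weak Poincar\'e inequalities\cite{WP}. The projection used in Sec.~\ref{sec:visc} is related to Leggett's bound on the superfluid fraction\cite{Leggett}. The main new step is to switch on an imaginary displacement of the particles one length scale at a time. The current this generates can be bounded by the dissipation, which converts a length $r$ into a time $r^{2}$.

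\section{Smoluchowski Dynamics in Equilibrium}

Particles at positions $R_{i}$ move in a periodic box of side $L\geq8$, in $d\geq2$ dimensions, according to
\be
\dot{R}_{i}=-D\nabla_{i}U+\eta_{i},
\ee
where $\eta_{i}$ is gaussian white noise of strength $2k_{B}TD$. We use units in which $k_{B}T$, $D$ and the range of the potential are one. Then $U=\sum_{i<j}v(R_{ij})$, where $R_{ij}=R_{i}-R_{j}$ and $v$ is the pair potential divided by $k_{B}T$.

Let $\bar{v}(x)=1+|v(x)|$ for $|x|<1$ and $\bar{v}=0$ otherwise. We measure the crowding of a region $\Lambda$ containing $N_{\Lambda}$ particles by
\be
n_{\Lambda}=N_{\Lambda}+\sum_{i<j;\;R_{i},R_{j}\in\Lambda}\bar{v}(R_{ij}).
\ee
We make two assumptions on the potential.

(P1) It is radial, bounded below, smooth for $x\neq0$ and zero for $|x|\geq1$. For each $m$, $|x|^{m}|\nabla^{m}v(x)|\leq C_{m}\bar{v}(x)$.

(P2) It is superstable, in the sense that there are $a,b>0$ with $U\geq an-bN$ for every finite configuration. Here $n$ and $N$ refer to the whole configuration.

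The inequality in (P2) carries over to the periodic box, as one sees by repeating a configuration periodically. If the assumptions hold at one temperature they hold at all. In two and three dimensions they cover smoothly truncated Lennard-Jones and inverse-power potentials, and all smooth nonnegative finite-range radial potentials with $v(0)>0$\cite{Ruelle}.

Brackets denote the grand canonical average at an arbitrary fugacity $\rho_{0}$. We write $\bar{\rho}$ for the mean density and $\|g\|_{p}=\langle|g|^{p}\rangle^{1/p}$. Constants $C$ and $c$ may change from line to line but never depend on $L$ or $t$. We show in Appendix~\ref{app:crowd} that there is a $\theta_{0}>0$ such that, for every cube $\Lambda$ of side $\ell\geq1$,
\be
\langle e^{\theta_{0}n_{\Lambda}}\rangle\leq e^{C\ell^{d}},
\qquad\textrm{and hence}\qquad\|n_{\Lambda}\|_{p}\leq C_{p}\ell^{d}.
\label{eq:crowd}
\ee

By a test function we mean a smooth symmetric function of the configuration which vanishes for large $N$ and near coincident positions\cite{CAP}. The dynamics is generated by the self-adjoint operator ${\cal L}=\sum_{i}(\nabla_{i}^{2}-\nabla_{i}U\cdot\nabla_{i})$, defined by closing on test functions the dissipation form
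\be
{\cal D}(g)=-\langle g^{*}{\cal L}g\rangle=\Big\langle\sum_{i}|\nabla_{i}g|^{2}\Big\rangle .
\label{eq:D}
\ee
With $\rho_{q}=\sum_{i}e^{iq\cdot R_{i}}$ and $q\neq0$, the equilibrium two-point cumulant generated by $W$ is
\be
G_{\rho\rho}(q,t)=L^{-d}\langle\rho_{q}^{*}\,e^{t{\cal L}}\rho_{q}\rangle .
\ee
It is nonnegative and decreases with $t$. It may develop Bragg singularities as $L\rightarrow\infty$, so we sum it over a shell with $0<q_{1}<q_{2}$:
\be
\bar{G}(t)=L^{-d}\sum_{q_{1}\leq|q|\leq q_{2}}G_{\rho\rho}(q,t),
\qquad
\bar{G}_{\infty}=\lim_{t\rightarrow\infty}\limsup_{L\rightarrow\infty}\bar{G}(t).
\ee
A state is nonergodic if, in the thermodynamic limit, $G_{\rho\rho}(q,t)$ has a positive long-time limit\cite{FT}. If this occurs on a set of $q$ of positive measure, then $\bar{G}_{\infty}>0$ for some shell.

We reach $\bar{G}$ through one-particle additive fields $f=\sum_{i}\varphi(R_{i})$, where $\varphi(x)=L^{-d}\sum_{q}\hat{\varphi}(q)e^{iq\cdot x}$ and $\hat{\varphi}(0)=0$. Translational invariance gives
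\be
\langle f^{*}e^{t{\cal L}}f\rangle=L^{-d}\sum_{q}|\hat{\varphi}(q)|^{2}G_{\rho\rho}(q,t).
\label{eq:ff}
\ee

\section{Exact Development for Imaginary Displacements}

We first reduce the dynamical problem to a static one. Suppose that, for all test functions $g$,
\be
|\langle fg\rangle|\leq a_{0}\|g\|_{2}+a_{1}{\cal D}(g)^{1/2}.
\label{eq:static}
\ee
By closure this holds for $g=e^{t{\cal L}/2}g_{0}$ with any square-integrable $g_{0}$. The spectral theorem gives $\|g\|_{2}\leq\|g_{0}\|_{2}$ and ${\cal D}(g)\leq\|g_{0}\|_{2}^{2}/t$. Taking the supremum over $\|g_{0}\|_{2}=1$, we find
\be
\langle f^{*}e^{t{\cal L}}f\rangle^{1/2}\leq a_{0}+a_{1}t^{-1/2}.
\label{eq:decay}
\ee

To produce an inequality of the form of Eq.(\ref{eq:static}), let $u_{s}(x)$, $r_{0}\leq s\leq r_{1}$, be a smooth family of real displacement fields with $u_{r_{0}}=0$ and $|\nabla u_{s}|\leq1/2$. Here $(\nabla u)_{ab}=\partial_{b}u_{a}$, and $|E|^{2}=\sum E_{ab}^{2}$ for a matrix. We move the particles to the complex positions
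\be
Z_{i}=R_{i}+iu_{s}(R_{i}).
\ee
We take $\hat{\varphi}$ to have compact support, so that $\varphi(Z_{i})$ is defined. The potential need not be analytic, and we continue it by a Taylor polynomial\cite{AA} of order $m\geq2$:
\be
\tilde{v}(x,y)=\sum_{l=0}^{m}\frac{(iy\cdot\nabla)^{l}}{l!}v(x),
\qquad
(\nabla_{x}+i\nabla_{y})\tilde{v}=\frac{(iy\cdot\nabla)^{m}}{m!}\nabla v(x).
\label{eq:almost}
\ee
The second equation follows because the sum telescopes. In such expressions $\nabla$ acts only on $v$.

With $u_{ij}=u_{s}(R_{i})-u_{s}(R_{j})$ and $J_{s}=\det(1+i\nabla u_{s})$, define
\be
M_{s}=\prod_{i}J_{s}(R_{i})\;\exp\Big[U-\sum_{i<j}\tilde{v}(R_{ij},u_{ij})\Big],
\qquad
f_{s}=M_{s}\sum_{i}\varphi(Z_{i}).
\ee
Then $f_{r_{0}}=f$. To differentiate $f_{s}$ we introduce a complex velocity and a convective derivative,
\be
w_{s}=i(1+i\nabla u_{s})^{-1}\partial_{s}u_{s},
\qquad
d_{s}=\partial_{s}-\sum_{i}w_{s}(R_{i})\cdot\nabla_{i}.
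\ee
The velocity is chosen so that $d_{s}Z_{i}=0$, and therefore $d_{s}\varphi(Z_{i})=0$. With $w_{ij}=w_{s}(R_{i})-w_{s}(R_{j})$ we have $d_{s}R_{ij}=-w_{ij}$ and $d_{s}u_{ij}=-iw_{ij}$. Eq.(\ref{eq:almost}) then gives
\be
-d_{s}\sum_{i<j}\tilde{v}(R_{ij},u_{ij})
=\frac{1}{m!}\sum_{i<j}(w_{ij}\cdot\nabla)(iu_{ij}\cdot\nabla)^{m}v(R_{ij})\equiv{\cal R}_{s}.
\ee
The cofactor matrix of a gradient is free of divergence, so the Jacobian obeys $\partial_{s}J_{s}=\nabla\cdot(w_{s}J_{s})$. Combining these facts,
\be
\partial_{s}(f_{s}e^{-U})=\sum_{i}\nabla_{i}\cdot\left(w_{s}(R_{i})f_{s}e^{-U}\right)+{\cal R}_{s}f_{s}e^{-U}.
\ee
We multiply by a test function, integrate by parts, and integrate over $s$. This gives the exact identity
\be
\langle fg\rangle=\langle f_{r_{1}}g\rangle
-\int_{r_{0}}^{r_{1}}ds\,\langle f_{s}{\cal R}_{s}g\rangle
+\int_{r_{0}}^{r_{1}}ds\,\Big\langle f_{s}\sum_{i}w_{s}(R_{i})\cdot\nabla_{i}g\Big\rangle .
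\label{eq:key}
\ee
By the Schwarz inequality, Eq.(\ref{eq:static}) holds with
\be
a_{0}=\|f_{r_{1}}\|_{2}+\int_{r_{0}}^{r_{1}}ds\,\|f_{s}{\cal R}_{s}\|_{2},
\qquad
a_{1}=\int_{r_{0}}^{r_{1}}ds\,\Big\langle|f_{s}|^{2}\sum_{i}|w_{s}(R_{i})|^{2}\Big\rangle^{1/2}.
\label{eq:a01}
\ee
Both are static averages. A displacement along $q$ makes $\varphi(Z_{i})$ small, while it makes $|M_{s}|$ large by the exponential of an elastic energy. We turn next to this energy.

\section{Static Elastic Moduli}

In this section and the next, $d=2$. For a real $2\times2$ matrix $E$ define the stiffness of a region by
\be
{\cal S}_{\Lambda}(E)=N_{\Lambda}\,\tr E^{2}
+\sum_{i<j;\;R_{i},R_{j}\in\Lambda}(ER_{ij}\cdot\nabla)^{2}v(R_{ij}).
\ee
By (P1), $|{\cal S}_{\Lambda}(E)|\leq C|E|^{2}n_{\Lambda}$.

Let $Y$ range over the finite-dimensional space spanned by $n$ and the ${\cal S}(E)$. Let $\Xi_{\ell}[Y]$ be the grand partition function of a square of side $\ell$, with free boundaries and energy $U-Y$. For small $Y$, (P2) shows that this is a stable finite-range pair interaction. For such interactions the pressure
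\be
p[Y]=\lim_{\ell\rightarrow\infty}\ell^{-2}\ln\Xi_{\ell}[Y]
\ee
exists and does not depend on the orientation of the square\cite{Ruelle}. All these functions are convex in $Y$. Hence, near $Y=0$, the convergence is uniform and $p$ is Lipschitz. It follows that the one-sided derivative
\be
h(E)=\lim_{\theta\downarrow0}\frac{p[\theta{\cal S}(E)]-p[0]}{\theta}
\label{eq:h}
\ee
exists. It is continuous, homogeneous of degree two, and bounded by $C|E|^{2}$. The limit is monotone, so by Dini's theorem it is uniform for $|E|\leq1$.

We call positive numbers $\mu_{T},\mu_{L}$ {\it admissible moduli} if, for some real $c_{0}$ and all $E$,
\be
h(E)\leq{\cal Q}(E)\equiv\mu_{T}|E|^{2}+(\mu_{L}-\mu_{T})(\tr E)^{2}+c_{0}\det E .
\label{eq:adm}
\ee
Admissible moduli always exist, since we may take $\mu_{T}=\mu_{L}$ large.

Usually they can be written explicitly. Suppose $p$ is differentiable at $Y=0$, which is the case of a single thermodynamic phase. Then $h(E)$ is the mean of ${\cal S}(E)$ per unit area. It is an isotropic quadratic form, and every such form can be written as ${\cal Q}$. Evaluating it on a simple shear and on a uniaxial strain, and averaging over angles, we find
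\be
\mu_{T}&=&\frac{\pi\bar{\rho}^{2}}{8}\int_{0}^{1}dr\,g_{2}(r)\left[r^{3}v''+3r^{2}v'\right],
\nonumber\\
\mu_{L}&=&\bar{\rho}+\frac{\pi\bar{\rho}^{2}}{8}\int_{0}^{1}dr\,g_{2}(r)\left[3r^{3}v''+r^{2}v'\right],
\label{eq:ZM}
\ee
where $g_{2}$ is the radial distribution function. These, or any larger positive values, are admissible. Apart from kinetic terms they are the high-frequency moduli of Zwanzig and Mountain\cite{ZM}. Differentiability is not used anywhere else.

It is useful to have a reference system in mind. In an overdamped harmonic sheet with these moduli, the mean-square displacement along one axis is
\be
\int\frac{d^{2}k}{(2\pi)^{2}}\sum_{\mu=\mu_{T},\mu_{L}}
\frac{1-e^{-\mu k^{2}t/\bar{\rho}}}{\mu k^{2}}
\simeq\frac{1}{4\pi}\left(\frac{1}{\mu_{T}}+\frac{1}{\mu_{L}}\right)\ln t .
\ee
Its Debye-Waller factor therefore decays as $t^{-\alpha(q)}$, with $\alpha$ given by Eq.(\ref{eq:alpha}). This is the dynamic form of a classical result\cite{Janc}. We now show that the same exponent bounds the full anharmonic problem.

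\section{The Two-point Cumulant in Two Dimensions}

Fix $q_{0}$ with $0<q_{0}<q_{1}$ and write $\alpha=\alpha(q_{0})$. The shell can be covered by finitely many disks, each lying strictly inside a half-plane $q\cdot e>q_{0}$ with $e$ a unit vector. By Eq.(\ref{eq:ff}) it is enough to bound $\langle f^{*}e^{t{\cal L}}f\rangle$ for a smooth $\hat{\varphi}$, independent of $L$, with compact support in such a half-plane.

For $t\leq L^{2}$ we choose
\be
r_{1}=\sqrt{t}/4\leq L/4,\qquad r_{0}=r_{1}^{\gamma},
\ee
where $\gamma>0$ is small and fixed. Until the last step we take $t$ large. We write $A\lesssim B$ if, for every $\epsilon>0$, $A\leq C_{\epsilon}r_{1}^{\epsilon}B$ uniformly in $s$, $t$ and $L$.

\subsection{The displacement}

We build $u_{s}$ from the elastic response to a point force. Let ${\cal U}(x)$ be smooth, zero for $|x|\leq1/2$, and given for $|x|\geq1$ by
\be
{\cal U}(x)=-c_{1}e\ln|x|+c_{2}\hat{x}(\hat{x}\cdot e),
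\qquad
c_{1}+c_{2}=\frac{q_{0}}{2\pi\mu_{T}},\quad c_{1}-c_{2}=\frac{q_{0}}{2\pi\mu_{L}}.
\ee
Note that $q_{0}c_{1}=2\alpha$. We set
\be
u_{s}(x)=c_{1}e\ln(s/r_{0})+{\cal U}(x/r_{0})-{\cal U}(x/s).
\ee
This field vanishes for $|x|\geq s$ and equals $c_{1}e\ln(s/r_{0})$ for $|x|\leq r_{0}/2$. Direct differentiation gives
\be
|u_{s}|\leq C\ln r_{1},\qquad
|\nabla u_{s}|\leq\omega(x)\equiv\frac{C}{r_{0}+|x|},\qquad
|\nabla\nabla u_{s}|\leq C\omega^{2},
\label{eq:ubounds}
\ee
and
\be
|w_{s}|+|\nabla w_{s}|\leq C/s,\qquad w_{s}=0\ \textrm{ for }|x|\geq s.
\label{eq:wbounds}
\ee

For $r_{0}\leq|x|\leq s/2$ we have $|\nabla u_{s}|^{2}=(c_{1}^{2}+c_{2}^{2})/|x|^{2}$ and $\nabla\cdot u_{s}=(c_{2}-c_{1})(\hat{x}\cdot e)/|x|$. The rest of the plane contributes a bounded amount to the elastic energy, and $\det\nabla u_{s}$ integrates to zero. Therefore
\be
\int d^{2}x\,{\cal Q}(\nabla u_{s})
&=&\pi\left[\mu_{T}(c_{1}+c_{2})^{2}+\mu_{L}(c_{1}-c_{2})^{2}\right]\ln(s/r_{0})+O(1)
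\nonumber\\
&=&2\alpha\ln(s/r_{0})+O(1).
\label{eq:energy}
\ee
We show in Appendix~\ref{app:weight} that this energy controls every moment of the weight:
\be
\|M_{s}\|_{p}\lesssim(s/r_{0})^{\alpha}.
\label{eq:M}
\ee

\subsection{The displaced field}

Repeated integration by parts in the Fourier integral, followed by a sum over periodic images, gives for each integer $l\geq3$
\be
|\varphi(x+iy)|\leq C_{l}\,\frac{(1+|y|)^{l}}{(1+|x|)^{l}}
\max_{q\in{\rm supp}\,\hat{\varphi}}e^{-q\cdot y}.
\ee
Here $|x|$ is the distance from the origin in the periodic box. Put $y=u_{s}(x)$. For $|x|\leq r_{0}/2$ the last factor is at most $(s/r_{0})^{-2\alpha}$. For $|x|>r_{0}/2$ it is at most $r_{1}^{C}$, and we choose $l$ with $\gamma(l-3)\geq C+2\alpha$. In both cases
\be
|\varphi(x+iu_{s}(x))|\lesssim(s/r_{0})^{-2\alpha}(1+|x|)^{-3}.
\ee
Applying Eq.(\ref{eq:crowd}) to unit squares shows that $\sum_{i}(1+|R_{i}|)^{-3}$ has bounded moments. H\"older's inequality and Eq.(\ref{eq:M}) then give, for every $p$,
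\be
\|f_{s}\|_{p}\lesssim(s/r_{0})^{-\alpha}.
\label{eq:fs}
\ee

\subsection{The decay law}

By Eqs.(\ref{eq:wbounds}) and (\ref{eq:crowd}), the moments of $\sum_{i}|w_{s}(R_{i})|^{2}$ are bounded uniformly in $s$. For an interacting pair, $|u_{ij}|\leq C|R_{ij}|/r_{0}$ and $|w_{ij}|\leq C|R_{ij}|/s$. It follows from (P1) that $|{\cal R}_{s}|\leq Cr_{0}^{-m}s^{-1}n_{\Lambda}$, where $\Lambda$ is the square of side $2s+2$ about the origin. Thus $\|{\cal R}_{s}\|_{4}\leq Cr_{0}^{-m}s$.

We now fix the Taylor order so that $\gamma m\geq2+\alpha$. With $\alpha'=\min\{\alpha,1\}$, Eqs.(\ref{eq:a01}) and (\ref{eq:fs}) give
\be
a_{0}&\lesssim&(r_{1}/r_{0})^{-\alpha}+r_{0}^{-m}r_{1}^{2}\;\lesssim\;(r_{1}/r_{0})^{-\alpha},
\nonumber\\
a_{1}&\lesssim&\int_{r_{0}}^{r_{1}}ds\,(s/r_{0})^{-\alpha}\;\lesssim\;r_{1}(r_{1}/r_{0})^{-\alpha'}.
\ee
Since $\sqrt{t}=4r_{1}$, Eq.(\ref{eq:decay}) yields
\be
\langle f^{*}e^{t{\cal L}}f\rangle\lesssim t^{-(1-\gamma)\alpha'}.
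\ee
For bounded $t$ we simply use $\|f\|_{2}\leq C$. Both $\gamma$ and $q_{1}-q_{0}$ may be as small as we like, and we arrive at our main result.

\medskip
\noindent{\bf Result 1.} {\it Let $d=2$, let the potential satisfy (P1) and (P2), and let the fugacity and temperature be arbitrary. Define $\alpha(q)$ by Eq.(\ref{eq:alpha}) with any admissible moduli. For every $0<q_{1}<q_{2}$ and $\epsilon>0$ there is a constant $C$, independent of $L$, such that
\be
\bar{G}(t)\leq C\,t^{-\min\{\alpha(q_{1}),1\}+\epsilon},\qquad1\leq t\leq L^{2}.
\ee
In particular $\bar{G}_{\infty}=0$ for every shell, and there is no ENE transition.}

\section{The Two-point Cumulant and the Shear Viscosity}
\label{sec:visc}

For $d\geq3$ elastic fluctuations are bounded and do not remove a frozen pattern. We show that the ability to flow does remove it. In this section $d\geq2$ is arbitrary.

\subsection{The viscosity as a projection}

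For $k\neq0$ and a unit vector $e\perp k$, let $X_{k}=\sum_{i}e^{ik\cdot R_{i}}\,e\cdot\nabla_{i}U$. Up to a phase this is $|k|$ times the shear stress. The wavenumber-dependent Green-Kubo viscosity is
\be
\nu(k)=\max_{e}\frac{1}{L^{d}k^{2}}\int_{0}^{\infty}dt\,\langle X_{k}^{*}e^{t{\cal L}}X_{k}\rangle .
\ee

A vector field $u(x)$ defines a velocity ${\bf u}=(u(R_{1}),u(R_{2}),\ldots)$ in configuration space, with squared norm $\|{\bf u}\|^{2}=\langle\sum_{i}|{\bf u}_{i}|^{2}\rangle$. Let $\Pi$ be the orthogonal projection onto the closure of the gradients of test functions. For the shear wave $u_{k}(x)=e\,e^{ik\cdot x}$, integration by parts gives $\langle\sum_{i}u_{k}(R_{i})\cdot\nabla_{i}g\rangle=\langle X_{k}g\rangle$. By the spectral theorem,
\be
\|\Pi{\bf u}_{k}\|^{2}=\sup_{g}\frac{|\langle X_{k}g\rangle|^{2}}{{\cal D}(g)}
=\int_{0}^{\infty}dt\,\langle X_{k}^{*}e^{t{\cal L}}X_{k}\rangle .
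\ee
Since $\|{\bf u}_{k}\|^{2}=\bar{\rho}L^{d}$, we have
\be
\lambda(k)\equiv\frac{k^{2}\nu(k)}{\bar{\rho}}
=\max_{e}\frac{\|\Pi{\bf u}_{k}\|^{2}}{\bar{\rho}L^{d}}\leq1 .
\label{eq:lambda}
\ee
This is the fraction of an imposed shear flow that is blocked by the interactions. The projection commutes with translations, which only change the phase of ${\bf u}_{k}$. The norm of $\Pi{\bf u}_{k}$ is therefore spread uniformly over the box, and
\be
\Big\langle\sum_{|R_{i}|\leq2}|(\Pi{\bf u}_{k})_{i}|^{2}\Big\rangle\leq C\lambda(k).
\label{eq:local}
\ee

Let $\lambda_{*}\geq0$ and $\xi\geq1$ be any numbers such that, for all $k\neq0$ in the box,
\be
\lambda(k)\leq\lambda_{*}+\xi^{2}k^{2}.
\label{eq:hyp}
\ee
Now let $e$ be a coordinate direction. Choose a smooth divergence-free field ${\cal V}$ which equals $e$ for $|x|\leq2$ and is supported in $|x|<4$\cite{VF}. Put $u(x)={\cal V}(x/s)$ with $1\leq s\leq L/8$. This is a sum of shear waves with amplitudes $(s/L)^{d}\hat{\cal V}(sk)$, and it has no $k=0$ term. The triangle inequality and Eq.(\ref{eq:local}) give
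\be
\Big\langle\sum_{|R_{i}|\leq2}|(\Pi{\bf u})_{i}|^{2}\Big\rangle^{1/2}
\leq C\Big(\frac{s}{L}\Big)^{d}\sum_{k\neq0}|\hat{\cal V}(sk)|\,\lambda(k)^{1/2}
\leq C\left(\lambda_{*}^{1/2}+\xi/s\right),
\label{eq:blocked}
\ee
because $\hat{\cal V}$ decreases rapidly. We also have $\|{\bf u}-\Pi{\bf u}\|^{2}\leq\|{\bf u}\|^{2}\leq Cs^{d}$.

\subsection{The bound}

Let $\psi\geq0$ be smooth, with unit integral and support in $|x|\leq\min\{1,1/q_{2}\}$. Then $|\hat{\psi}|\geq\cos1$ on the shell. Take $f=\sum_{i}e\cdot\nabla\psi(R_{i})$. By Eq.(\ref{eq:ff}), $\bar{G}(t)$ is at most a constant times the sum of $\langle fe^{t{\cal L}}f\rangle$ over the $d$ choices of $e$.

We must cut off rare crowded configurations. Let $\chi$ and $\Theta$ be smooth with values in $[0,1]$. Take $\chi(x)=1$ for $|x|\leq1$ and $\chi(x)=0$ for $|x|\geq2$, and likewise $\Theta=1$ on $[0,1]$ and $\Theta=0$ on $[2,\infty)$. For $K\geq1$ define
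\be
\Psi=\Theta\Big(K^{-1}\sum_{i}\chi(R_{i})\Big)\sum_{i}\psi(R_{i}).
\ee
A nonnegative function with bounded second derivatives satisfies $|\nabla\chi|^{2}\leq C\chi$. Also $\psi+|\nabla\psi|^{2}\leq C\chi$. It follows that
\be
|\Psi|\leq CK,\qquad\sum_{i}|\nabla_{i}\Psi|^{2}\leq CK,
\label{eq:Psi}
\ee
and $\nabla_{i}\Psi=0$ unless $|R_{i}|\leq2$.

Let $f_{K}=\sum_{i}u(R_{i})\cdot\nabla_{i}\Psi$, and let $N'$ count the particles in $|x|\leq2$. The difference $f-f_{K}$ is bounded by $CN'$ and vanishes unless $N'>K$. By Eq.(\ref{eq:crowd}), $\|f-f_{K}\|_{2}\leq Ce^{-cK}$.

If $g$ is a test function, so is $\Psi g$. Its gradient is therefore orthogonal to ${\bf u}-\Pi{\bf u}$, which gives the exact identity
\be
\langle f_{K}g\rangle=\Big\langle g\sum_{i}(\Pi{\bf u})_{i}\cdot\nabla_{i}\Psi\Big\rangle
-\Big\langle\Psi\sum_{i}({\bf u}-\Pi{\bf u})_{i}\cdot\nabla_{i}g\Big\rangle .
\ee
Using Eqs.(\ref{eq:blocked}) and (\ref{eq:Psi}), we obtain Eq.(\ref{eq:static}) with
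\be
a_{0}=CK^{1/2}\left(\lambda_{*}^{1/2}+\xi/s\right)+Ce^{-cK},\qquad a_{1}=CKs^{d/2}.
\ee
Then Eq.(\ref{eq:decay}) gives, for all $t>0$, $K\geq1$ and $1\leq s\leq L/8$,
\be
\bar{G}(t)\leq C\left[K\Big(\lambda_{*}+\frac{\xi^{2}}{s^{2}}\Big)+\frac{K^{2}s^{d}}{t}+e^{-cK}\right].
\label{eq:master}
\ee

We use this in two ways. First take $\lambda_{*}=0$ and
\be
\xi^{2}=\max\Big\{1,\ \sup_{k\neq0}\nu(k)/\bar{\rho}\Big\}.
\label{eq:xi}
\ee
We choose $s=\xi(t/\xi^{d})^{1/(d+2)}$, which makes $\xi^{2}/s^{2}=s^{d}/t$, and we take $K$ to be a large multiple of $\ln(t/\xi^{d})$.

Second, define
\be
\lambda_{0}=\lim_{\kappa\rightarrow0}\limsup_{L\rightarrow\infty}\max_{0<|k|\leq\kappa}k^{2}\nu(k)/\bar{\rho}.
\ee
Since $\lambda(k)\leq1$, for any $\lambda_{*}>\lambda_{0}$ there is a fixed $\xi$ such that Eq.(\ref{eq:hyp}) holds for all large $L$. In Eq.(\ref{eq:master}) we let $L$, $t$ and $s$ tend to infinity in that order, then let $\lambda_{*}\downarrow\lambda_{0}$, and optimize over $K$. These two choices give the following.

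\medskip
\noindent{\bf Result 2.} {\it Let $d\geq2$ and assume (P1) and (P2). With $\xi$ given by Eq.(\ref{eq:xi}),
\be
\bar{G}(t)\leq C\left(\xi^{d}/t\right)^{2/(d+2)}\ln^{2}(t/\xi^{d})
\label{eq:visc}
\ee
whenever $t\geq2\xi^{d}$ and $L\geq8\xi(t/\xi^{d})^{1/(d+2)}$. Moreover
\be
\bar{G}_{\infty}\leq C\lambda_{0}\left(1+\ln\lambda_{0}^{-1}\right),
\label{eq:rigid}
\ee
where the right side is zero if $\lambda_{0}=0$. The constant depends only on $d$, $q_{1}$, $q_{2}$, $a$, $b$, a lower bound on $v$ and an upper bound on $\rho_{0}$.}
\medskip

The constant is thus uniform on compact ranges of fugacity and temperature, and it cannot diverge at a transition.

If Eq.(\ref{eq:lambda}) is taken as the definition of $\nu$, the derivation uses only translational invariance, the form of Eq.(\ref{eq:D}), and an exponential bound on local particle numbers. Result 2 therefore holds also for hard spheres with reflecting collisions, where the test functions are smooth up to contact. This is the system studied at second order in Ref.~\onlinecite{SDENE}.

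\section{Conclusions}

We have bounded the exact two-point cumulant of Smoluchowski dynamics at arbitrarily strong coupling.

1. In two dimensions there is no ENE transition for any potential satisfying (P1) and (P2). If a truncation or resummation of Eq.(\ref{eq:FT}) gives a nonzero long-time limit for such a system, the limit is an artifact of the approximation. The same applies to mode coupling theory.

2. For $\alpha\leq1$ our exponent is that of a harmonic sheet with the same moduli. In a single phase, Eq.(\ref{eq:ZM}) gives it in terms of the pair potential and the radial distribution function.

3. We have not proved a matching lower bound. We expect the true exponent in a solid to involve the smaller, relaxed moduli, and the decay in a fluid to be much faster. The restriction to exponents below one comes from the factor $t^{-1/2}$ in Eq.(\ref{eq:decay}).

4. In a dense system $\alpha$ is small. Result 1 is then compatible with a long, slowly sinking plateau. It does not say that particles exchange neighbors.

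5. In three dimensions we have not decided whether an ENE transition occurs. Eq.(\ref{eq:rigid}) shows that a nonergodic state must be rigid: $\nu(k)\geq c/k^{2}$ along a sequence $k\rightarrow0$. This proves a form of the connection argued in Ref.~\onlinecite{SF}.

6. By Eq.(\ref{eq:visc}), the time $\tau$ at which $\bar{G}$ falls below any fixed level obeys $\tau\leq C\xi^{d}$ in a large system. If $\tau$ and $\sup_{k}\nu(k)$ diverge at a transition with exponents $\gamma_{\tau}$ and $\gamma_{\nu}$, then $\gamma_{\tau}\leq d\gamma_{\nu}/2$. Physically, a region of size $\xi$ moves as a unit, with a diffusion coefficient of order $\xi^{-d}$.

7. Result 1 does not cover hard disks, for which the moduli of Eq.(\ref{eq:ZM}) are infinite. We have not treated Newtonian or Fokker-Planck dynamics.

\newpage
\appendix

\section{Local Bound on Crowding}
\label{app:crowd}

We prove Eq.(\ref{eq:crowd}) by a finite-range version of Ruelle's superstability argument\cite{Ruelle70}. Let $\Xi$ be the partition function of the periodic box, and choose $v_{-}\geq0$ with $v\geq-v_{-}$. Let $\Lambda_{j}$ be the set of points within distance $j$ of $\Lambda$ in the maximum norm, and put $n_{j}=n_{\Lambda_{j}}$. An interacting pair which crosses the boundary of $\Lambda_{j}$ contributes at least one to $n_{j+1}-n_{j}$. Hence
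\be
U\geq U_{\Lambda_{j}}+U_{\Lambda_{j}^{c}}-v_{-}(n_{j+1}-n_{j}),
\label{eq:cut}
\ee
where the first two terms are the energies of the particles inside and outside $\Lambda_{j}$.

Take $\theta_{0}=a/4$, and $\kappa>0$ with $\kappa v_{-}\leq a/2$. For each configuration let $j\geq0$ be the first index with
\be
n_{j+1}-n_{j}\leq\kappa(n_{j}+\ell^{d}).
\ee
It exists because $\Lambda_{j}$ eventually fills the box. The inequality fails at all earlier indices, so $n_{j}+\ell^{d}\geq(1+\kappa)^{j}\ell^{d}$. Using also $n_{0}\leq n_{j}$, Eq.(\ref{eq:cut}) and (P2), we have for such a configuration
\be
\theta_{0}n_{0}-U
&\leq&\theta_{0}n_{j}+\theta_{0}\left[n_{j}+\ell^{d}-(1+\kappa)^{j}\ell^{d}\right]
+\kappa v_{-}(n_{j}+\ell^{d})-U_{\Lambda_{j}}-U_{\Lambda_{j}^{c}}
\nonumber\\
&\leq&a\ell^{d}-\theta_{0}(1+\kappa)^{j}\ell^{d}+bN_{\Lambda_{j}}-U_{\Lambda_{j}^{c}}.
\ee
The grand canonical sum now factorizes. The outside gives at most $\Xi$, and the inside is an ideal gas of fugacity $\rho_{0}e^{b}$. Therefore
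\be
\langle e^{\theta_{0}n_{\Lambda}}\rangle\leq\sum_{j\geq0}
\exp\left\{\ell^{d}\left[a+\rho_{0}e^{b}(1+2j)^{d}-\theta_{0}(1+\kappa)^{j}\right]\right\}.
\ee
The square bracket is at most $C-j$, which proves the first part of Eq.(\ref{eq:crowd}). Jensen's inequality then gives $\langle\exp(\theta_{0}n_{\Lambda}/\ell^{d})\rangle\leq e^{C}$, and the moment bounds follow.

\section{Stiffness of a Finite Square}
\label{app:square}

Let $d=2$ and $Y_{\Lambda}={\cal S}_{\Lambda}(E)+\delta n_{\Lambda}$, with $|E|\leq1$ and $0<\delta\leq1$. We show that for every $\epsilon>0$ there are $\theta,\delta>0$ and $\ell_{0}$ such that
\be
\langle e^{\theta Y_{\Lambda}}\rangle\leq\exp\left\{\theta\ell^{2}[h(E)+\epsilon]\right\}
\label{eq:square}
\ee
for all $|E|\leq1$ and all squares of side $\ell_{0}\leq\ell\leq L/4$.

We keep the notation of Appendix~\ref{app:crowd}. There is a constant $C_{1}$ with $|Y_{\Lambda_{j}}|\leq C_{1}n_{j}$ and $|Y_{\Lambda_{j}}-Y_{\Lambda}|\leq C_{1}(n_{j}-n_{0})$. Put $I=\lceil\sqrt{\ell}\,\rceil$. For each configuration let $j^{*}\in\{1,\ldots,I\}$ minimize $n_{j+1}-n_{j}$, so that this difference is at most $n_{I+1}/I$. By the Schwarz inequality,
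\be
\langle e^{\theta Y_{\Lambda}}\rangle^{2}\leq
\langle e^{2\theta Y_{\Lambda_{j^{*}}}}\rangle\;\langle e^{2\theta C_{1}(n_{I}-n_{0})}\rangle .
\label{eq:two}
\ee

Consider the second factor and fix a small $\sigma>0$. Every particle and pair counted in $n_{I}-n_{0}$ lies within $I+1$ of the boundary of $\Lambda$. For large $\ell$, each is contained in one of a fixed family of at most $C/\sigma$ squares of side $\sigma\ell$. If $\theta\leq c\sigma$, H\"older's inequality and Eq.(\ref{eq:crowd}) bound the second factor by $\exp(C\theta\sigma\ell^{2})$.

In the first factor we treat first the configurations with $n_{I+1}>K\ell^{2}$. If $4\theta C_{1}\leq\theta_{0}$, they contribute at most
\be
e^{-\theta_{0}K\ell^{2}/2}\langle e^{\theta_{0}n_{I+1}}\rangle\leq e^{-\ell^{2}}
\label{eq:bad}
\ee
for a sufficiently large constant $K$.

For the remaining configurations we use Eq.(\ref{eq:cut}) at $j=j^{*}$. Keeping only configurations in which $\Lambda_{j}\setminus\Lambda_{j-1}$ is empty shows that $\Xi$ is at least $\Xi_{\ell+2j-2}[0]$ times the partition function of $\Lambda_{j}^{c}$. The contribution is then at most
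\be
e^{v_{-}K\ell^{2}/I}\sum_{j=1}^{I}\frac{\Xi_{\ell+2j}[2\theta Y]}{\Xi_{\ell+2j-2}[0]}
=\exp\left\{\ell^{2}\left(p[2\theta Y]-p[0]+o(1)\right)\right\}
\ee
as $\ell\rightarrow\infty$, uniformly in $E$. For small $\theta$ we have $|p[2\theta Y]-p[0]|\leq1/2$, so the bound of Eq.(\ref{eq:bad}) can be absorbed in the $o(1)$.

By Eq.(\ref{eq:h}) and the Lipschitz property of $p$, for small $\delta$ and $\theta$ we have $p[2\theta Y]-p[0]\leq2\theta[h(E)+\epsilon/2]$, uniformly in $E$. Eq.(\ref{eq:two}) becomes
\be
\ln\langle e^{\theta Y_{\Lambda}}\rangle\leq\theta\ell^{2}\left[h(E)+\epsilon/2+C\sigma\right]+o(\ell^{2}).
\ee
Choosing $\sigma$, then $\delta$ and $\theta$, and finally $\ell_{0}$, we obtain Eq.(\ref{eq:square}).

\section{Moments of the Complex Weight}
\label{app:weight}

We prove Eq.(\ref{eq:M}). For a real $2\times2$ matrix,
\be
|\det(1+iE)|^{2}=1+\tr E^{2}+(\det E)^{2}\leq\exp\left(\tr E^{2}+|E|^{4}\right).
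\ee
The odd terms of $\tilde{v}$ are imaginary. By (P1) and Eq.(\ref{eq:ubounds}), the even terms beyond the second are bounded by $C\omega^{4}\bar{v}$. Thus
\be
\ln|M_{s}|^{2}&\leq&\sum_{i}\left[\tr(\nabla u_{s}(R_{i}))^{2}+\omega(R_{i})^{4}\right]
\nonumber\\
&&+\sum_{i<j}\left[(u_{ij}\cdot\nabla)^{2}v(R_{ij})+C\omega(R_{i})^{4}\bar{v}(R_{ij})\right],
\ee
where the sums include only particles and pairs which meet the support of $u_{s}$.

We coarse-grain over squares $\Lambda(\zeta)$ with center $\zeta$ and side $\ell=\sqrt{r_{0}}$. The set of $\zeta$ for which $\Lambda(\zeta)$ contains a given particle has area $\ell^{2}$. For a given interacting pair the area is $\ell^{2}(1+O(1/\ell))$. We write each term above as an average over these $\zeta$, all of which satisfy $|\zeta|\leq2r_{1}$.

Within $\Lambda(\zeta)$, Eq.(\ref{eq:ubounds}) shows that $\nabla u_{s}$ differs from $\nabla u_{s}(\zeta)$ by at most $C\ell\omega(\zeta)^{2}\leq C\omega(\zeta)/\ell$. Replacing $u_{ij}$ by $\nabla u_{s}(\zeta)R_{ij}$ and using (P1), we get
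\be
\ln|M_{s}|^{2}\leq\int_{|\zeta|\leq2r_{1}}\frac{d^{2}\zeta}{\ell^{2}}\,\omega(\zeta)^{2}
\left[{\cal S}_{\Lambda(\zeta)}(E_{\zeta})+\frac{C}{\ell}\,n_{\Lambda(\zeta)}\right],
\ee
where $E_{\zeta}=\nabla u_{s}(\zeta)/\omega(\zeta)$ satisfies $|E_{\zeta}|\leq1$.

Given $\epsilon$, take $\theta$ and $\delta$ from Appendix~\ref{app:square}. For large $t$ we have $\ell\geq\ell_{0}$ and $C/\ell\leq\delta$. Define
\be
\Omega=\int_{|\zeta|\leq2r_{1}}d^{2}\zeta\,\omega^{2}\leq C\ln r_{1},
\qquad
A_{\zeta}={\cal S}_{\Lambda(\zeta)}(E_{\zeta})+\delta n_{\Lambda(\zeta)}-\ell^{2}h(E_{\zeta}).
\ee
Since $h$ is homogeneous of degree two and $h\leq{\cal Q}$,
\be
\ln|M_{s}|^{2}\leq\int d^{2}x\,{\cal Q}(\nabla u_{s})
+\int_{|\zeta|\leq2r_{1}}\frac{\omega^{2}d^{2}\zeta}{\Omega}\;\frac{\Omega A_{\zeta}}{\ell^{2}}.
\ee
The last integral is an average with respect to a probability measure. For large $t$ we also have $p\Omega/\ell^{2}\leq\theta$. Two applications of Jensen's inequality, followed by Eq.(\ref{eq:square}), give
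\be
e^{-p\int{\cal Q}}\,\langle|M_{s}|^{2p}\rangle
\leq\sup_{\zeta}\langle e^{p\Omega A_{\zeta}/\ell^{2}}\rangle
\leq\sup_{\zeta}\langle e^{\theta A_{\zeta}}\rangle^{p\Omega/(\theta\ell^{2})}
\leq e^{p\epsilon\Omega}.
\ee
No independence of different squares has been used. With Eq.(\ref{eq:energy}) we conclude that
\be
\|M_{s}\|_{2p}\leq C\,r_{1}^{C\epsilon}\,(s/r_{0})^{\alpha},
\ee
where the constant in the exponent does not depend on $\epsilon$. This is Eq.(\ref{eq:M}).

\begin{thebibliography}{99}
\bibitem{CAP} For $d\geq2$ the set of coincident positions has codimension at least two and hence zero capacity. Excluding it does not change the dynamics.
\bibitem{VF} For $e$ along the first axis take ${\cal V}=(\partial_{2}(x_{2}\chi_{0}),-\partial_{1}(x_{2}\chi_{0}),0,\ldots,0)$, where $\chi_{0}$ is a smooth cutoff equal to one for $|x|\leq3$ and supported in $|x|<4$.
\end{thebibliography}

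\end{document}
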